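\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Local foliations with prescribed mean curvature]{Existence and classification of local foliations\\ with prescribed mean curvature}
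\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a positive function on a Riemannian manifold. We study the foliations of a punctured neighborhood of a point $p$ by closed hypersurfaces with mean curvature proportional to $f$. In every dimension, and with no assumption on the topology, area or curvature of the leaves, we show that the leaves become round and that $p$ is a critical point of $f$. Under a generic condition on $\nabla^3f(p)$, the foliations are in bijection with the critical points of an explicit cubic polynomial in the unit ball of $\ker\nabla^2f(p)$. A non-degenerate critical point carries exactly one foliation, while a degenerate one may carry none or several. We also obtain the unconditional uniqueness of Ye's constant mean curvature foliation in all dimensions.

\bigbreak
\noindent{\sc Keywords:} Mean curvature, foliation, Lyapunov--Schmidt, outward minimizing sets.

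\noindent{\sc 2020 MSC:} 53A10, 53C12, 53C42, 49Q20.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a smooth Riemannian manifold without boundary of dimension $n+1\geq2$, and let $f$ be a positive function on $M$. This paper asks in how many ways a punctured neighborhood of a point $p\in M$ can be filled with closed hypersurfaces whose mean curvature $H$ is proportional to $f$. We normalize $H$ so that a Euclidean sphere of radius $r$ has $H=n/r$.

By an \emph{$f$-foliation centered at $p$} we mean a family of pairwise disjoint, closed, connected, embedded $C^2$ hypersurfaces, called leaves, such that:
\begin{itemize}
\item their union is a punctured neighborhood of $p$, and the leaf through $z$ shrinks to $p$ as $z\to p$;
\item each leaf has mean curvature $H=\lambda f$, for a constant $\lambda$ depending on the leaf.
\end{itemize}
Two such families are identified if they have the same leaves near $p$. No regularity across the leaves is required. For a foliation by closed hypersurfaces in the usual sense the shrinking condition is automatic, because every leaf has arbitrarily small saturated neighborhoods.

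The case $f=1$ is that of constant mean curvature (CMC). Ye~\cite{Ye91} constructed a CMC foliation around every non-degenerate critical point of the scalar curvature $\Sc$, with a leaf of mean curvature $n/r$ for each small $r>0$. He proved its uniqueness, and the necessity of $\nabla\Sc(p)=0$, among \emph{regularly centered} foliations. These are the ones for which the second fundamental form of a leaf times its diameter stays bounded. In dimension three he later removed this hypothesis~\cite{Ye96}, and Meeks, P\'erez and Ros~\cite{MPR} described CMC foliations of three-manifolds near arbitrary isolated singularities. We know of no unconditional result in higher dimensions; regular centering is still assumed, for instance, in~\cite{MP}. Without non-degeneracy, Pacard and Xu~\cite{PX} found small CMC spheres, but these need not form a foliation.

For nonconstant $f$, the known result is the following~\cite[Theorem 1.2]{EFP}.

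\begin{theorem}[Enciso, Fern\'andez and Peralta-Salas]\label{T.EFP}
Let $f\in C^{m,\alpha}(M)$ be positive, with $m\geq3$ and $0<\alpha<1$. Every non-degenerate critical point of $f$ is the center of an $f$-foliation of class $C^{m,\alpha}$ whose leaves are $C^{m+2,\alpha}$ spheres.
\end{theorem}

The same authors prove uniqueness, and the necessity of $\nabla f(p)=0$, among foliations whose leaves are assumed to be graphs over geodesic spheres of radius $r$, with rescaled $C^{2,\alpha}$ norm $O(r^{3/2})$. At an isolated critical point where $\nabla f$ has nonzero index, they obtain spheres of prescribed mean curvature, which may intersect one another.

We remove the non-degeneracy of $p$ from the existence theorem, and all a priori assumptions on the leaves from the uniqueness theorem. Given a critical point $p$ of $f\in C^3(M)$, let
\[
N:=\ker\nabla^2f(p)\subset T_pM,
\]
and define a polynomial $P:N\to\R$ by
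\begin{equation}\label{defP}
P(\xi):=\frac16\nabla^3f(p)(\xi,\xi,\xi)+\frac1{2(n+3)}\Big\langle\nabla\Delta f(p)+\frac{f(p)}n\nabla\Sc(p),\,\xi\Big\rangle .
\end{equation}
When $N=\{0\}$, we regard $\xi=0$ as a non-degenerate critical point of $P$. Our main result is:

\begin{theorem}\label{T.main}
Let $f\in C^3(M)$ be positive and let $p$ be a critical point of $f$, possibly degenerate or non-isolated.
\begin{itemize}
\item[i)] For each non-degenerate critical point $\xi$ of $P$ with $|\xi|<1$, there is an $f$-foliation $\F_\xi=\{S_r:0<r<\delta\}$ centered at $p$. The leaf $S_r$ is a sphere with $H=nf/(rf(p))$, and $r^{-1}\exp_p^{-1}(S_r)$ converges as $r\to0$ to the unit sphere with center $\xi$. If $f\in C^{m,\alpha}$ with $0<\alpha<1$, the foliation is $C^{m,\alpha}$ and its leaves are $C^{m+2,\alpha}$. It is smooth if $f$ is.
\item[ii)] If $P$ has no critical point with $|\xi|\leq1$, there is no $f$-foliation centered at $p$.
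\item[iii)] Suppose that every critical point of $P$ with $|\xi|\leq 1$ is non-degenerate and has $|\xi|<1$. Then $\xi\mapsto\F_\xi$ is a bijection from these critical points onto the set of all $f$-foliations centered at $p$.
\end{itemize}
If $N=\{0\}$, it suffices that $f\in C^2(M)$. Thus a non-degenerate critical point of a positive $C^2$ function is the center of exactly one $f$-foliation.
\end{theorem}

Theorem~\ref{T.EFP} is contained in the case $N=\{0\}$ of i). For every metric and every Hessian, the hypothesis of iii) holds for an open dense set of third derivatives $\nabla^3f(p)$. If it holds and $k:=\dim N\geq1$, the number of foliations is even and at most $2^k$, and this bound is attained. The index of $\nabla f$ does not decide whether a foliation exists: there are critical points of index zero with two foliations, and strict minima with none. These facts are checked in Remarks~\ref{R.generic} and~\ref{R.examples}. We do not decide whether a critical point of $P$ that is degenerate, or has $|\xi|=1$, gives rise to a foliation.

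Parts ii) and iii) rest on the following structure theorem.

\begin{theorem}\label{T.round}
Let $f\in C^1(M)$ be positive and let $\F$ be an $f$-foliation centered at $p$. Then $p$ is a critical point of $f$. Moreover, the leaves near $p$ are spheres and become round: as a leaf $S$ shrinks to $p$, its mean curvature is $nf/(rf(p))$ with $r\to0^+$, and $r^{-1}\exp_p^{-1}(S)$ converges in $C^2$, up to translations, to the unit sphere.
\end{theorem}

For $f=1$, this extends the local theorem of~\cite{Ye96} from dimension three to all dimensions:

\begin{corollary}\label{C.CMC}
If there is a CMC foliation centered at $p$, then $\nabla\Sc(p)=0$. If $p$ is a non-degenerate critical point of $\Sc$, then Ye's foliation is the only CMC foliation centered at $p$.
\end{corollary}

The difficulty in Theorem~\ref{T.round} is that a hypersurface of almost constant mean curvature may look like a cluster of tangent spheres. In Euclidean space and under an area bound, this was analyzed by Ciraolo and Maggi~\cite{CM}, who also showed that an exterior density bound leaves only one sphere, and by Julin and Niinikoski~\cite{JN}. Like the latter, we use the Montiel--Ros argument~\cite{MR}, although only to find one inscribed ball of almost optimal radius. The foliation enters through the fact that mean convex leaves are outward minimizing, a principle that White used for mean convex flows~\cite{White}. This gives multiplicity one wherever a blow-up limit touches the inscribed ball, and Allard's theorem and the maximum principle then identify the whole leaf. We use no curvature estimate for stable hypersurfaces, so the dimension plays no role.

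The existence proof uses Ye's method of moving centers, as does~\cite{EFP}. Here the centers move with a nonzero velocity $\xi$, which $P$ determines. That the motion of the centers can allow or prevent a foliation was observed by Metsch~\cite{Metsch} for half-spheres on the boundary of a domain.

Section~\ref{S.prelim} fixes the notation and carries out the Lyapunov--Schmidt reduction. Section~\ref{S.exist} constructs the foliations $\F_\xi$, and Section~\ref{S.round} proves Theorem~\ref{T.round}. Section~\ref{S.class} contains the rest of Theorem~\ref{T.main}, Corollary~\ref{C.CMC} and the examples.

\section{Preliminaries}\label{S.prelim}

Multiplying $f$ by a positive constant changes neither the $f$-foliations nor the critical points of $P$, so from now on
\[
f(p)=1.
\]
Our notation is close to that of~\cite{Ye91,EFP}. We write $\B_\rho$ for the open ball of radius $\rho$ about $0$ in $\R^{n+1}$, and $\omega_n$ for the volume of the unit ball of $\R^n$. We identify $T_pM$ with $\R^{n+1}$ through an orthonormal basis $\{e_i\}$. For small $\tau\in\R^{n+1}$, let $c(\tau):=\exp_p(\tau)$, let $e_i^\tau$ be the parallel transport of $e_i$ along $t\mapsto c(t\tau)$, and set
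\[
\varphi_\tau(z):=\exp_{c(\tau)}(z^ie_i^\tau).
\]
Tensors at $c(\tau)$ are identified with their components in the frame $\{e_i^\tau\}$.

The map $\Phi(\tau',\tau,z):=\varphi_{\tau'}^{-1}(\varphi_\tau(z))$ is smooth near the origin. It satisfies $\Phi(\tau,\tau,z)=z$ and $\Phi(0,\tau,0)=\tau$, so its linear part is $z+\tau-\tau'$. Hence, as $(r,\tau)\to0$,
\begin{equation}\label{transition}
r^{-1}\Phi(\tau+ra,\tau,rz)=z+\int_0^1\partial_{\tau'}\Phi(\tau+tra,\tau,rz)\,a\,dt\longrightarrow z-a
\end{equation}
in $C^\infty_{\rm loc}$ as a function of $z$, uniformly for bounded $a$.

For a small function $u$ on $\Sn$ and $r>0$, let $S_{r,\tau,u}$ be the sphere parametrized by $x\mapsto\varphi_\tau\big(r(1+u(x))x\big)$. Let $H[r,\tau,u](x)$ be $r$ times its mean curvature, and put
\[
F[r,\tau,u](x):=f\big(\varphi_\tau(r(1+u(x))x)\big),\qquad \E[r,\tau,u]:=H[r,\tau,u]-nF[r,\tau,u].
\]
Then $S_{r,\tau,u}$ has mean curvature $nf/r$ exactly when $\E[r,\tau,u]=0$. In contrast with~\cite{EFP}, our $F$ depends on $u$, since $f$ is evaluated on the hypersurface itself.

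The function $H[r,\tau,u]$ is the mean curvature of the radial graph of $1+u$ in the metric $g^\tau_{ij}(rz)\,dz^idz^j$, where $g^\tau:=\varphi_\tau^*g$. It is therefore a quasilinear elliptic expression in $u$ with smooth coefficients, and it also makes sense for $r\leq0$. Let
\[
X:=W^{2,n+1}(\Sn)\subset C^{1,1/(n+1)}(\Sn),\qquad Y:=L^{n+1}(\Sn).
\]
Near the origin, $H$ is a smooth map $\R\times\R^{n+1}\times X\to Y$. If $f$ is $C^m$ or $C^{m,\alpha}$, composition with $f$ has the same regularity as a map between spaces of continuous functions. Hence $\E$, as a map into $Y$, is as regular as $f$. This is the reason for working in Sobolev spaces.

The kernel $\mathcal K$ of $\Delta_{\Sn}+n$ consists of the linear functions. Let $\Pi^\perp$ be the $L^2$-orthogonal projection onto its complement, so that $\Delta_{\Sn}+n:\Pi^\perp X\to\Pi^\perp Y$ is an isomorphism. The component in $\mathcal K$ of a function $h$ is $x\mapsto\tPi h\cdot x$, where
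\[
\tPi h:=\frac{n+1}{|\Sn|}\int_{\Sn}h(x)\,x\,d\sigma(x)\in\R^{n+1}.
\]
The operator $\tPi$ annihilates even functions and the range of $\Delta_{\Sn}+n$. The average of $x^ix^jx^kx^l$ over $\Sn$ is $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/((n+1)(n+3))$, so
\begin{equation}\label{cubic}
\big(\tPi(a_{ijk}x^ix^jx^k)\big)_l=\frac{a_{lii}+a_{ili}+a_{iil}}{n+3}.
\end{equation}

\begin{lemma}\label{L.H}
Uniformly for small $(r,\tau,u)$, we have $H[r,\tau,0]=n+O(r^2)$ and
\begin{align}
H[r,\tau,u]&=H[r,\tau,0]-(\Delta_{\Sn}+n)u+O\big(r^2\|u\|_X+\|u\|_X^2\big)\quad\text{in }Y,\label{Hlin}\\
\tPi H[r,\tau,0]&=-\frac{r^3}{2(n+3)}\nabla\Sc(c(\tau))+O(r^4).\label{Hproj}
\end{align}
\end{lemma}

\begin{proof}
The metric $g^\tau_{ij}(rz)$ is $\delta_{ij}+O(r^2)$ in every $C^k$ norm, and the Euclidean linearization of the mean curvature at the unit sphere is $-(\Delta_{\Sn}+n)$. This gives \eqref{Hlin}. Let $R_{ij}$ be the Ricci tensor at $c(\tau)$. The standard expansion in normal coordinates~\cite{LP} reads
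\[
\sqrt{\det g^\tau(z)}=1-\tfrac16R_{ij}z^iz^j-\tfrac1{12}\nabla_kR_{ij}z^iz^jz^k+O(|z|^4).
\]
Therefore
\[
H[r,\tau,0]=n+r\partial_r\log\sqrt{\det g^\tau(rx)}=n-\tfrac13r^2R_{ij}x^ix^j-\tfrac14r^3\nabla_kR_{ij}x^ix^jx^k+O(r^4).
\]
Now \eqref{Hproj} follows from \eqref{cubic} and the identity $\nabla_iR_{il}=\frac12\nabla_l\Sc$.
\end{proof}

\begin{lemma}\label{L.red}
Let $f\in C^m$ with $m\geq1$. There is a $C^m$ map $(r,\tau)\mapsto u_{r,\tau}\in\Pi^\perp X$, defined near the origin and with $u_{0,0}=0$, such that $u_{r,\tau}$ is the only small solution $u\in\Pi^\perp X$ of $\Pi^\perp\E[r,\tau,u]=0$. The map
\[
G(r,\tau):=-\frac1{nr}\,\tPi\,\E[r,\tau,u_{r,\tau}]
\]
extends across $r=0$ as a $C^{m-1}$ map, and $G(0,0)=\nabla f(p)$. The function $(r,\tau,x)\mapsto u_{r,\tau}(x)$, and the map $G$ for $r\neq0$, are of class $C^m$, $C^{m,\alpha}$ or $C^\infty$ whenever $f$ is.
\end{lemma}

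\begin{proof}
We have $\E[0,0,0]=0$ and $\partial_u\E[0,0,0]=-(\Delta_{\Sn}+n)$. The implicit function theorem gives the map $(r,\tau)\mapsto u_{r,\tau}$, with the regularity of $f$.

Put $\Gamma(r,\tau):=\tPi\,\E[r,\tau,u_{r,\tau}]$. For $r=0$, the constant $u=1/f(c(\tau))-1$ solves $\E[0,\tau,u]=0$. By uniqueness it equals $u_{0,\tau}$, so $\Gamma(0,\tau)=0$ and
\begin{equation}\label{Gint}
G(r,\tau)=-\frac1n\int_0^1(\partial_r\Gamma)(tr,\tau)\,dt.
\end{equation}
This is a $C^{m-1}$ map. Since $\tPi\circ\partial_u\E[0,0,0]=0$ and $\partial_r\E[0,0,0]=-n\nabla f(p)\cdot x$, we get $G(0,0)=\nabla f(p)$.

For the joint regularity, replace $\varphi_\tau$ by $\varphi_\tau\circ Q$, where $Q\in SO(n+1)$ is an extra parameter close to the identity. By uniqueness, the new solution is $u_{r,\tau}\circ Q$. By the implicit function theorem, it depends on $(r,\tau,Q)$ with the regularity of $f$, and so does its value $u_{r,\tau}(Qx_0)$ at any fixed $x_0\in\Sn$. The claim follows because $Q\mapsto Qx_0$ is a submersion.
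\end{proof}

We abbreviate $S(r,\tau):=S_{r,\tau,u_{r,\tau}}$. For $r>0$, this sphere has mean curvature $nf/r$ if and only if $G(r,\tau)=0$. In that case, elliptic regularity shows that it is $C^2$, and that it is $C^{m+2,\alpha}$ if $f\in C^{m,\alpha}$.

\section{Existence: proof of Theorem \ref{T.main} i)}\label{S.exist}

In this section $p$ is a critical point of $f$. Let $A:=\nabla^2f(p)$. When $f\in C^3$, let also
\[
T:=\nabla^3f(p),\qquad w:=\frac1{2(n+3)}\Big(\nabla\Delta f(p)+\frac1n\nabla\Sc(p)\Big).
\]
By the Ricci identity and $\nabla f(p)=0$, the tensor $T$ is symmetric. We write $T(\tau,\tau)$ for the vector dual to $T(\tau,\tau,\cdot)$. We first expand $G$, then find a curve of zeros, and finally show that the corresponding spheres foliate.

\begin{lemma}\label{L.Taylor}
If $f\in C^2$, the first order Taylor polynomial of $G$ at the origin is $A\tau$. If $f\in C^3$, the second order one is
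\begin{equation}\label{GTaylor}
A\tau+\tfrac12T(\tau,\tau)+r^2w.
\end{equation}
\end{lemma}

\begin{proof}
Let $s:=|r|+|\tau|$. As $p$ is critical, $\E[r,\tau,0]=O(s^2)$, and hence $\|u_{r,\tau}\|_X=O(s^2)$. Since $|\nabla f|=O(s)$ within distance $O(s)$ of $p$, we have $F[r,\tau,u_{r,\tau}]=F[r,\tau,0]+O(s^4)$. Together with Lemma~\ref{L.H}, this gives
\begin{equation}\label{Gamma}
\Gamma(r,\tau)=-\frac{r^3}{2(n+3)}\nabla\Sc(p)-n\,\tPi F[r,\tau,0]+O(s^4).
\end{equation}
If $f\in C^3$, Taylor's formula along geodesics yields
\begin{align*}
F[r,\tau,0](x)&=f(c(\tau))+r\nabla f(c(\tau))\cdot x+\tfrac12r^2\nabla^2f(c(\tau))(x,x)+\tfrac16r^3T(x,x,x)+o(s^3),\\
\nabla f(c(\tau))&=A\tau+\tfrac12T(\tau,\tau)+o(s^2).
\end{align*}
The second line uses that the frame is parallel along $t\mapsto c(t\tau)$. By \eqref{cubic}, $\tPi(T(x,x,x))=\frac3{n+3}\nabla\Delta f(p)$. Thus \eqref{Gamma} becomes
\[
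\Gamma(r,\tau)=-nr\big(A\tau+\tfrac12T(\tau,\tau)+r^2w\big)+o(s^3).
\]
This identifies the third order Taylor polynomial of the $C^3$ map $\Gamma$, and \eqref{Gint} gives \eqref{GTaylor}. If $f\in C^2$, the same expansions taken to one order less give $\Gamma=-nrA\tau+o(s^2)$, and we conclude in the same way.
\end{proof}

For $f\in C^3$, $r>0$ and $(\xi,\eta)\in N\times N^\perp$, define
\begin{equation}\label{Psi}
\Psi(r,\xi,\eta):=r^{-2}G(r,r\xi+r^2\eta),\qquad\Psi(0,\xi,\eta):=A\eta+\tfrac12T(\xi,\xi)+w.
\end{equation}
The component of $\Psi(0,\xi,\eta)$ in $N$ is $\nabla P(\xi)$, and $A$ is an automorphism of $N^\perp$. Hence $\Psi(0,\xi,\cdot)$ has a zero if and only if $\xi$ is a critical point of $P$. This zero is then unique, and we call it $\eta_\xi$.

\begin{lemma}\label{L.curve}
Let $f\in C^3$. Then $\Psi$ is continuous up to $r=0$. If $\xi_0$ is a non-degenerate critical point of $P$, there is a curve $\overline\tau\in C^1([0,\delta),\R^{n+1})$, as regular as $f$ for $r>0$, such that
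\begin{equation}\label{curve}
G(r,\overline\tau(r))=0,\qquad\overline\tau(0)=0,\qquad\overline\tau'(0)=\xi_0.
\end{equation}
Every zero $(r,\xi,\eta)$ of $\Psi$ close to $(0,\xi_0,\eta_{\xi_0})$ satisfies $r\xi+r^2\eta=\overline\tau(r)$.

If $f\in C^2$ and $N=\{0\}$, there is such a curve with $\xi_0=0$, and its graph contains all zeros of $G$ near the origin with $r\geq0$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{L.Taylor} and the implicit function theorem applied to $G$.

Let $f\in C^3$, and write $G$ as the polynomial \eqref{GTaylor} plus a remainder $\mathcal R$. Since $G\in C^2$, we have $\mathcal R=o(s^2)$ and $D\mathcal R=o(s)$. As $A\xi=0$,
\[
\Psi(r,\xi,\eta)=A\eta+\tfrac12T(\xi+r\eta,\xi+r\eta)+w+r^{-2}\mathcal R(r,r\xi+r^2\eta).
\]
As $r\to0$, the last term tends to zero locally uniformly in $(\xi,\eta)$. The same holds after applying $D_{\xi,\eta}$ or $r\partial_r$ to it. Hence $\Psi$ and $D_{\xi,\eta}\Psi$ are continuous up to $r=0$, and $r\partial_r\Psi\to0$.

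The matrix $D_{\xi,\eta}\Psi(0,\xi_0,\eta_{\xi_0})$ is block triangular, with invertible diagonal blocks $\nabla^2P(\xi_0)$ and $A|_{N^\perp}$. By the implicit function theorem with a continuous parameter, the zeros of $\Psi$ near $(0,\xi_0,\eta_{\xi_0})$ form a continuous curve $(r,\xi(r),\eta(r))$. For $r>0$ this curve is as regular as $G$, and
\[
r\,(\xi'(r),\eta'(r))=-(D_{\xi,\eta}\Psi)^{-1}\,r\partial_r\Psi\longrightarrow0\quad\text{as }r\to0.
\]
So $\overline\tau(r):=r\xi(r)+r^2\eta(r)$ satisfies $\overline\tau'(r)\to\xi_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main} i)]
Take the curve \eqref{curve} with $\xi_0=\xi$, and let $S_r:=S(r,\overline\tau(r))$. These spheres have the stated mean curvature and regularity. In normal coordinates at $p$, they are parametrized by
\[
Z(r,x):=\Phi\big(0,\overline\tau(r),r(1+u_r(x))x\big),\qquad u_r:=u_{r,\overline\tau(r)}.
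\]
The map $r\mapsto u_r\in C^1(\Sn)$ is $C^1$ up to $r=0$ and vanishes there. Therefore, as $r\to0$,
\[
r^{-1}Z(r,x)\to\xi+x\quad\text{in }C^1(\Sn),\qquad\partial_rZ(r,x)\to\xi+x\quad\text{in }C^0(\Sn).
\]
In particular, the Euclidean unit normal $\nu$ of $Z(r,\cdot)$ tends to $x$.

Since $|\xi|<1$, the map $x\mapsto(\xi+x)/|\xi+x|$ is a diffeomorphism of $\Sn$. So is $x\mapsto\theta:=Z/|Z|$ for small $r$. Hence $Z(r,\Sn)$ is a radial graph $\{R(r,\theta)\theta:\theta\in\Sn\}$, where $R>0$ is $C^1$ and tends uniformly to $0$ with $r$. Computing the normal velocity in both parametrizations, we find
\[
\partial_rR\;(\theta\cdot\nu)=\partial_rZ\cdot\nu .
\]
The right hand side tends uniformly to $1+\xi\cdot x\geq1-|\xi|>0$, and $\theta\cdot\nu$ tends to $(1+\xi\cdot x)/|\xi+x|$. Thus $\partial_rR>0$ for small $r$. After reducing $\delta$, it follows that $Z$ is a diffeomorphism of $(0,\delta)\times\Sn$ onto a punctured neighborhood of the origin. By Lemmas~\ref{L.red} and~\ref{L.curve}, it is as regular as $f$.
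\end{proof}

\section{The shape of the leaves: proof of Theorem \ref{T.round}}\label{S.round}

In this section $f\in C^1$, and $\F$ is any $f$-foliation centered at $p$. Fix a small geodesic ball $B$ about $p$ such that $B\setminus\{p\}$ is covered by leaves and the geodesic spheres about $p$ in $B$ have positive mean curvature. By the Jordan--Brouwer theorem, each leaf $S\subset B$ bounds a domain $\Om_S\Subset B$. A leaf $S'$ that meets $\Om_S$ is connected and disjoint from $S$, so $\overline{\Om}_{S'}\subset\Om_S$.

We fix a leaf $S_*\subset B$, write $\Om_*:=\Om_{S_*}$, and consider only leaves contained in $\overline\Om_*$. We orient them by the outer normal $\nu$, and denote by $S^z$ the leaf through $z$.

\begin{lemma}\label{L.nested}
Every leaf has $H>0$ and encloses $p$, and the domains $\Om_S$ are totally ordered by inclusion. The characteristic function of $\Om_{S^z}$ depends continuously on $z\in\Om_*\setminus\{p\}$ in $L^1$.
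\end{lemma}

\begin{proof}
At a point of $S$ farthest from $p$, comparison with a geodesic sphere gives $H>0$. Since $H=\lambda f$, we have $H>0$ on all of $S$.

Suppose that $p\notin\Om_S$. Take a maximal chain among the compact sets $\overline\Om_{S'}\subset\overline\Om_S$, and a point $z$ in its intersection. Then $z\neq p$, and $\overline\Om_{S^z}$ lies in every member of the chain. A leaf through a point of $\Om_{S^z}$ bounds a strictly smaller set, which contradicts maximality. So all the domains contain $p$. As their boundaries are connected and disjoint, they are nested.

If $y$ and $z$ lie on different leaves, then $y\in\Om_{S^z}$ when $z\notin\overline\Om_{S^y}$, and $y\notin\Om_{S^z}$ when $z\in\Om_{S^y}$. Both conditions are open in $z$. So if $z_j\to z$, the characteristic functions converge pointwise off $S^z$, and hence in $L^1$.
\end{proof}

The next lemma says that the leaves are outward minimizing. For a smooth foliation, this follows by applying the divergence theorem to the unit normal field. Since we assume no transversal regularity, we use the leaves as barriers instead (cf.~\cite{White}).

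\begin{lemma}\label{L.outward}
For every leaf $S$ and every open set $D\subset\Om_*$ with Lipschitz boundary,
\begin{equation}\label{outward}
\Hn(S\cap D)\leq\Hn(\partial D\setminus\Om_S).
\end{equation}
\end{lemma}

\begin{proof}
By compactness in $BV$, some set $E$ minimizes the perimeter among all sets with $\Om_S\subset E\subset\Om_*$. Let $K$ be the support of the volume measure restricted to $E$.

There is a leaf $S'$ with $K\subset\overline\Om_{S'}$ and $K\cap S'\neq\emptyset$. Indeed, otherwise every leaf meeting $K$ would be enclosed by another leaf meeting $K$. The domains of these leaves would then form a nested open cover of the compact set $K$. One of them would contain $K$, although its boundary meets $K$.

Suppose that $S'\neq S$, so that $\overline\Om_S\subset\Om_{S'}$. Let $d$ be the signed distance to $S'$, negative inside. Near $S'$, it is $C^2$ and $\Delta d>0$, because $H>0$. The set $E\cap\{d>-\ep\}$ has positive volume for every $\ep>0$. For almost every small $\ep$, the divergence theorem gives
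\[
0<\int_{E\cap\{d>-\ep\}}\Delta d\leq\Per(E;\{d>-\ep\})-\Hn(E\cap\{d=-\ep\})=\Per(E)-\Per(E\cap\{d<-\ep\}).
\]
Since $E\cap\{d<-\ep\}$ contains $\Om_S$ for small $\ep$, this contradicts minimality.

Hence $S'=S$, and $\Om_S$ is itself a minimizer. It follows that
\[
\Hn(S)\leq\Per(\Om_S\cup D)\leq\Hn(S\setminus D)+\Hn(\partial D\setminus\Om_S),
\]
which is \eqref{outward}.
\end{proof}

Now let $S_k$ be any sequence of leaves shrinking to $p$. Write $\Om_k:=\Om_{S_k}$, and define $r_k>0$ by $H=nf/r_k$ on $S_k$. Thus $r_kH\to n$ uniformly. Comparison at the point of $S_k$ farthest from $p$ shows that $r_k\to0$. Let $\rho_k$ be the radius of a largest geodesic ball contained in $\Om_k$, and let $c(\hat\tau_k)$ be its center.

\begin{lemma}\label{L.inradius}
We have $\rho_k/r_k\to1$.
\end{lemma}

\begin{proof}
The inscribed ball touches $S_k$, and at a contact point $H\leq n/\rho_k+O(\rho_k)$. So $\limsup\rho_k/r_k\leq1$.

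The field $V:=\frac12\nabla\dist(p,\cdot)^2$ satisfies $V=o(1)$ and $\nabla V=I+o(1)$, uniformly on $\overline\Om_k$. The first variation formula and the divergence theorem give
\[
\int_{S_k}\Div_{S_k}V=\frac n{r_k}\int_{S_k}f\,\langle V,\nu\rangle=\frac n{r_k}\int_{\Om_k}\Div(fV).
\]
The first and last integrands are $n+o(1)$ and $n+1+o(1)$, respectively. Hence
\begin{equation}\label{Mink}
\frac{\vol(\Om_k)}{r_k\,\Hn(S_k)}\longrightarrow\frac1{n+1}.
\end{equation}

Every point of $\Om_k$ is joined to $S_k$ by a shortest geodesic, which is normal to $S_k$ and has length at most $\rho_k$. Choose $\kappa>0$ with $\mathrm{Ric}\geq-n\kappa^2g$ on $B$. By the Heintze--Karcher comparison~\cite{HK}, the Jacobian of the inward normal exponential map at distance $t$ is at most $(\cosh\kappa t-\frac H{n\kappa}\sinh\kappa t)_+^n$, up to the first focal point. We integrate this bound over $S_k\times[0,\rho_k]$ and rescale $t$ by $r_k$, obtaining
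\[
\frac{\vol(\Om_k)}{r_k\,\Hn(S_k)}\leq\int_0^{\rho_k/r_k}(1-t)_+^n\,dt+o(1).
\]
Since $\int_0^1(1-t)^n\,dt=1/(n+1)$, \eqref{Mink} forces $\liminf\rho_k/r_k\geq1$.
\end{proof}

We will use the following standard facts about closed $n$-dimensional $C^2$ submanifolds of $\R^L$; see~\cite{Allard} and~\cite[\S\S17, 24, 42]{Simon}.
\begin{itemize}
\item[(V1)] A sequence with uniformly bounded mean curvature and locally uniformly bounded area subconverges to an integral varifold with bounded mean curvature. The submanifolds converge to its support locally in the Hausdorff sense. At each point of the support, the varifold has a density $\Theta\geq1$ and a tangent cone. This cone is stationary and has mass $\Theta\omega_n$ in the unit ball.
\item[(V2)] (Allard's theorem.) There are $\ep_0,\gamma\in(0,1)$, depending only on $n$ and $L$, with the following property. Suppose that, in a ball of radius $\sigma$ about one of its points, a submanifold has mean curvature at most $\ep_0/\sigma$ and area at most $(1+\ep_0)\omega_n\sigma^n$. Then in the concentric ball of radius $\gamma\sigma$ it is a single graph, with a uniform scale-invariant $C^{1,1/2}$ bound.
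\end{itemize}

\begin{lemma}\label{L.blowup}
For large $k$, we have $S_k=S_{r_k,\hat\tau_k,v_k}$, where $v_k\to0$ in $C^2(\Sn)$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with this property. We work in the charts $z\mapsto\varphi_{\hat\tau_k}(r_kz)$, keeping the names $S_k$ and $\Om_k$. In these charts the metrics $r_k^{-2}g$ converge in $C^\infty_{\rm loc}(\R^{n+1})$ to the Euclidean metric, and the mean curvature of $S_k$ tends uniformly to $n$. The domain $\Om_k$ contains $\B_{\rho_k/r_k}$, and $S_k$ touches the boundary of this ball. We do not yet know that the rescaled leaves have bounded diameter or area.

\smallskip
\noindent\emph{Step 1: the limit varifold.}
Applying \eqref{outward} to balls, we see that the areas of the $S_k$ are locally uniformly bounded. Embed a neighborhood of $p$ isometrically in some $\R^L$, translate $c(\hat\tau_k)$ to the origin and dilate by $1/r_k$. Our charts then converge in $C^\infty_{\rm loc}$ to a linear isometry of $\R^{n+1}$ into $\R^L$, and the leaves have uniformly bounded mean curvature in $\R^L$. So (V1) and (V2) apply, and their conclusions can be read in the charts.

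Let $\mu$ be the weight measure of a limit varifold, and let $\Sigma\subset\R^{n+1}$ be its support. By Lemma~\ref{L.inradius},
\begin{equation}\label{touch}
\Sigma\cap\B_1=\emptyset,\qquad\Sigma\cap\Sn\neq\emptyset.
\end{equation}
By \eqref{outward} and lower semicontinuity, every bounded open Lipschitz set $D$ satisfies
\begin{equation}\label{outlimit}
\mu(D)\leq\Hn(\partial D\setminus\B_1).
\end{equation}

\smallskip
\noindent\emph{Step 2: the density is one at each $y\in\Sigma\cap\Sn$.}
Let $\Theta$ be the density at $y$, and let $\mu_0$ be the weight of a tangent cone there. By \eqref{touch}, $\mu_0$ is supported in $\{z\cdot y\geq0\}$. Test the stationarity of the cone with the field $\chi(|z|)y$, where $\chi$ is a nonincreasing cutoff function, constant near $0$. The position vector is tangent to the cone almost everywhere, so
\[
\int\chi'(|z|)\,\frac{z\cdot y}{|z|}\,d\mu_0(z)=0.
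\]
The integrand is nonpositive and $\chi$ is arbitrary. Hence $\mu_0$ is supported in the hyperplane $y^\perp$.

Consider the cylinder $D_\ep:=\{z'+ty:z'\in y^\perp,\ |z'|<1,\ |t|<\ep\}$. For small $\sigma>0$, the face $t=-\ep$ of $y+\sigma D_\ep$ lies in $\B_1$. So only the other face and the lateral boundary contribute to \eqref{outlimit}, and
\[
\Theta\,\omega_n=\mu_0(D_\ep)\leq\limsup_{\sigma\to0}\sigma^{-n}\mu(y+\sigma D_\ep)\leq(1+2n\ep)\,\omega_n.
\]
Letting $\ep\to0$, we get $\Theta=1$.

\smallskip
\noindent\emph{Step 3: $\Sigma$ coincides with $\Sn$ near each $y\in\Sigma\cap\Sn$.}
Choose $y_k\in S_k$ with $y_k\to y$. By Step 2, there is a fixed small $\sigma$ such that (V2) applies to $S_k$ at $y_k$ for all large $k$. Hence, near $y$, the set $\Sigma$ is a $C^{1,1/2}$ hypersurface, and $S_k$ is a single sheet converging to it in $C^{1,1/4}$.

By \eqref{touch}, $\Sigma$ is tangent to $\Sn$ at $y$. So, in a neighborhood of $y$, both $\Sigma$ and $S_k$ are radial graphs over a piece of $\Sn$. The domain $\Om_k$ lies on the inner side of the graph, because it contains $\B_{\rho_k/r_k}$. The first variation formula passes to the limit under $C^1$ convergence. Thus $\Sigma$ has weak mean curvature $n$ near $y$, for the normal pointing away from the origin, and it is smooth there by elliptic regularity.

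Now $\Sigma$ and $\Sn$ have the same constant mean curvature and the same normal at $y$, and one lies on one side of the other. By the strong maximum principle, they coincide near $y$.

\smallskip
\noindent\emph{Step 4: conclusion.}
The set $\Sigma\cap\Sn$ is nonempty, closed and open in $\Sn$, so it is all of $\Sn$. Cover $\Sn$ by finitely many of the neighborhoods from Step 3. For large $k$, the part of $S_k$ in a fixed neighborhood of $\Sn$ is then the radial graph of a function $1+v_k$ over all of $\Sn$, with $v_k\to0$ in $C^{1,1/4}$. This graph is open and closed in the connected hypersurface $S_k$, so it is the whole leaf.

Finally, the equation $\E[r_k,\hat\tau_k,v_k]=0$ can be written as $a_k^{ij}\nabla_{ij}v_k=h_k$. The coefficients are uniformly elliptic and bounded in $C^{0,1/4}$. Since $f\in C^1$ and $\E[0,0,0]=0$, we have $h_k\to0$ in $C^{0,1/4}$. Schauder estimates give $v_k\to0$ in $C^{2,1/4}$.
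\end{proof}

We can now prove Theorem~\ref{T.round} in a more precise form.

\begin{theorem}\label{T.precise}
Let $f\in C^1$, and let $S_k$ be leaves of an $f$-foliation that shrink to its center $p$. For large $k$, we have $S_k=S(r_k,\tau_k)$, where
\begin{equation}\label{leafeq}
r_k\to0^+,\qquad G(r_k,\tau_k)=0,\qquad|\tau_k|\leq(1+o(1))\,r_k.
\end{equation}
Moreover, $r_k^{-1}(\exp_p^{-1}(S_k)-\tau_k)\to\Sn$ in $C^2$, and $\nabla f(p)=0$.
\end{theorem}

\begin{proof}
As in~\cite{Ye91}, we move the center to remove the component of $v_k$ in $\mathcal K$. By Lemma~\ref{L.blowup} and \eqref{transition}, for $|a|\leq\frac12$ and large $k$ we can write $S_k=S_{r_k,\hat\tau_k+r_ka,v_{k,a}}$. The function $v_{k,a}$ depends continuously on $a$. As $k\to\infty$, it converges in $C^2$, uniformly in $a$, to the function describing the unit sphere with center $-a$, namely
\[
v_a(x)=-a\cdot x+\sqrt{1-|a|^2+(a\cdot x)^2}-1.
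\]
The square root is even in $x$, so $\tPi v_a=-a$. Hence the continuous maps $a\mapsto a+\tPi v_{k,a}$ tend to zero uniformly on $\overline\B_{1/2}$. By Brouwer's theorem, they have fixed points $a_k\to0$.

Put $\tau_k:=\hat\tau_k+r_ka_k$. The functions $v_{k,a_k}$ lie in $\Pi^\perp X$, tend to zero and solve $\E[r_k,\tau_k,\cdot]=0$. By Lemma~\ref{L.red}, $v_{k,a_k}=u_{r_k,\tau_k}$ and $G(r_k,\tau_k)=0$. Since $S_k$ encloses $p$, we have $|\tau_k|=\dist(p,c(\tau_k))\leq(1+o(1))r_k$. The convergence to $\Sn$ follows from \eqref{transition} with $\tau=\tau_k$ and $a=-\tau_k/r_k$. Lastly, $\nabla f(p)=G(0,0)=\lim G(r_k,\tau_k)=0$.
\end{proof}

\section{Classification: proof of Theorem \ref{T.main} ii) and iii)}\label{S.class}

Theorem~\ref{T.precise} reduces the classification to the study of the zeros of $G$. Note that if all sufficiently small leaves of one $f$-foliation are leaves of another, then the two coincide, since each point near $p$ lies on exactly one leaf of each.

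\begin{proof}[Proof of Theorem~\ref{T.main} ii) and iii)]
Let $\F$ be an $f$-foliation centered at $p$, and let $S_k=S(r_k,\tau_k)$ be any sequence of its leaves shrinking to $p$.

If $N=\{0\}$ and $f\in C^2$, then \eqref{leafeq} and Lemma~\ref{L.curve} give $\tau_k=\overline\tau(r_k)$ for large $k$. As the sequence is arbitrary, $\F=\F_0$.

Now let $f\in C^3$, and write $\tau_k=r_k\xi_k+r_k^2\eta_k$ with $(\xi_k,\eta_k)\in N\times N^\perp$. By \eqref{leafeq}, $\limsup|\xi_k|\leq1$. By \eqref{leafeq} and Lemma~\ref{L.Taylor}, $A\tau_k=O(r_k^2)$, so $\eta_k$ is bounded. We have $\Psi(r_k,\xi_k,\eta_k)=0$, and $\Psi$ is continuous up to $r=0$. Therefore
\begin{equation}\label{limitpts}
\text{every limit point of $(\xi_k,\eta_k)$ has the form $(\xi,\eta_\xi)$, with $\nabla P(\xi)=0$ and $|\xi|\leq1$.}
\end{equation}
This proves ii).

For iii), we must show that the leaves cannot jump between different critical points. Given a leaf $S$, let $b(S)$ be the barycenter of $\exp_p^{-1}(\Om_S)$, divided by the radius of a Euclidean ball of the same volume. By Theorem~\ref{T.precise},
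\[
b(S_k)=\tau_k/r_k+o(1)=\xi_k+o(1).
\]
So, as $z\to p$, the point $b(S^z)$ approaches the set of critical points of $P$ in the closed unit ball. Under the hypothesis of iii), this set is finite. By Lemma~\ref{L.nested}, the map $z\mapsto b(S^z)$ is continuous, and punctured balls about $p$ are connected. Hence $b(S^z)$ converges to a single critical point $\xi$, which is non-degenerate and has $|\xi|<1$.

By \eqref{limitpts}, $(\xi_k,\eta_k)\to(\xi,\eta_\xi)$ for every sequence of leaves shrinking to $p$. The uniqueness in Lemma~\ref{L.curve} shows that $S_k\in\F_\xi$ for large $k$. Thus $\F=\F_\xi$. Different critical points give different foliations, because $b\to\xi$ along $\F_\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.CMC}]
For $f=1$, we have $N=T_pM$, and $P(\xi)$ is a positive multiple of $\langle\nabla\Sc(p),\xi\rangle$. So the first assertion follows from Theorem~\ref{T.main} ii).

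Since $\E[r,\tau,0]=O(r^2)$, we have $u_{r,\tau}=O(r^2)$ uniformly in $\tau$. By Lemma~\ref{L.H}, the smooth map $G$ satisfies
\[
r^{-2}G(r,\tau)=\frac{\nabla\Sc(c(\tau))}{2n(n+3)}+O(r).
\]
Hence $r^{-2}G$ is smooth across $r=0$. If $p$ is a non-degenerate critical point of $\Sc$, its zeros near the origin form a single curve $\tau=\overline\tau(r)$. By Theorem~\ref{T.precise}, in any CMC foliation centered at $p$, a sufficiently small leaf with $H=n/r$ equals $S(r,\overline\tau(r))$. This applies in particular to Ye's foliation, which has such a leaf for every small $r$. So every CMC foliation centered at $p$ coincides with Ye's.
\end{proof}

\begin{remark}\label{R.generic}
Fix $g$, $f(p)$ and $\nabla^2f(p)$, with $k=\dim N\geq1$. The map $(T,\xi)\mapsto\nabla P(\xi)\in N$ is affine in the symmetric tensor $T$. Adding $a\otimes a\otimes a$ to $T$, with $a\in N$, changes $\nabla P(\xi)$ by
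\[
\Big(\frac{(a\cdot\xi)^2}2+\frac{|a|^2}{2(n+3)}\Big)a.
\]
So the derivative in $T$ is onto $N$. By parametric transversality, for almost every $T$, zero is a regular value both of $\nabla P$ and of its restriction to the unit sphere of $N$. For dimensional reasons, this restriction then has no zeros. Thus the hypothesis of Theorem~\ref{T.main} iii), which is an open condition, holds for almost every $T$.

Under this hypothesis the number of foliations is even, since $P$ is odd and $\nabla^2P(0)=0$. It is at most $2^k$ by B\'ezout's theorem.
\end{remark}

\begin{remark}\label{R.examples}
In the following examples, $f$ is specified near $p$.

(a) Let $\nabla\Sc(p)\neq0$ and $f=1+\dist(p,\cdot)^4$. Then $p$ is a strict minimum, where $\nabla f$ has index one, and $P$ is a nonzero linear function. There is no $f$-foliation centered at $p$. In particular, the spheres of \cite[Theorem 1.3]{EFP} cannot in general be chosen to foliate.

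(b) In Euclidean space $\R^n\times\R$, let $f(y,t)=1+|y|^2+t^3-\beta t|y|^2$. The origin is an isolated critical point of index zero, $N$ is the $t$-axis, and
\[
P(\xi)=\xi^3-\frac{n\beta-3}{n+3}\,\xi .
\]
There are exactly two $f$-foliations centered at the origin if $3<n\beta<3n+12$. There are none if $n\beta<3$ or $n\beta>3n+12$.

(c) Let $\nabla\Sc(p)\neq0$, and choose normal coordinates in which $\nabla\Sc(p)=-n\sigma(1,\dots,1)$ with $\sigma>0$. For $1\leq k\leq n+1$, let $f=1+\beta\sum_{i\leq k}z_i^3+\sum_{i>k}z_i^2$. Then
\[
P(\xi)=\sum_{i\leq k}\Big(\beta\xi_i^3-\frac{\sigma-6\beta}{2(n+3)}\,\xi_i\Big).
\]
For $\beta$ slightly smaller than $\sigma/6$, there are exactly $2^k$ $f$-foliations centered at $p$.
\end{remark}

\end{document}
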